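\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{Absolute Rigidity and Indecomposability\\ at the First Erd\H{o}s Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, directly from the definition of the partition cardinal $\kappa(\omega)$, of the theorem of Eklof and Shelah that an absolutely rigid system of abelian groups has fewer than $\kappa(\omega)$ members. Their assertion that there are arbitrarily large absolutely indecomposable groups is false if $\kappa(\omega)$ exists: every abelian group of at least that size decomposes in a generic extension. One elementary construction gives the remaining parts of their existence theorems.
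\end{abstract}

\section{Introduction}

A question of Nadel \cite{N} asks for a proper class of torsion-free abelian groups, no two of which can be made isomorphic by forcing. It led Eklof and Shelah \cite{ES} to study properties of groups that hold \emph{absolutely}, meaning in all generic extensions of the universe $V$. In particular, non-zero groups $A_i$ $(i\in I)$ form an \emph{absolutely rigid system} if $\Hom(A_i,A_j)=0$ holds absolutely whenever $i\neq j$. All groups here are abelian, and $\kappa(\omega)$ is the first $\omega$-Erd\H{o}s cardinal (see section 3). If there is no such cardinal, we regard every cardinal as less than $\kappa(\omega)$.

Our four theorems are numbered to match the four main statements of \cite{ES}. The first is their Theorem 1, at full strength.

\begin{theorem}\label{t1}
Let $\kappa\geq\kappa(\omega)$, and let $A_\nu$ $(\nu<\kappa)$ be non-zero abelian groups. For some $\nu<\mu<\kappa$, a generic extension contains an injective homomorphism $A_\nu\to A_\mu$.
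\end{theorem}

The proof in \cite{ES} rests on Shelah's theory of better quasi-orders for uncountable cardinals \cite{Sh82}. That paper also mentions a proof by Schimmerling, which uses indiscernibles for a model of set theory. For an argument through generic elementary embeddings, see Wilson \cite[Lemmas 2.3 and 2.4]{W}. The proof below consists of one recursion and one application of the two-colour partition property that defines $\kappa(\omega)$. It needs no quasi-order theory, Skolem hull, model of set theory or absoluteness theorem, and it does not use the inaccessibility of $\kappa(\omega)$.

The bound cannot be lowered:

\begin{theorem}\label{t2}
\textup{(i)} For every infinite $\lambda<\kappa(\omega)$ there is an absolutely rigid system of $2^\lambda$ torsion-free groups of cardinality $\lambda$, each of which absolutely has endomorphism ring $\mathbb Z$.

\textup{(ii)} If $\kappa<\kappa(\omega)\leq\lambda$, there is an absolutely rigid system of $\kappa$ torsion-free groups of cardinality $\lambda$.
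\end{theorem}

Part (i) is due to G\"obel and Shelah \cite{GS}, who took a rigid family of labelled trees from \cite{Sh82} and grafted these trees onto one another. We use only the tree of all finite sequences, and nothing from \cite{Sh82}. The same construction answers Nadel's question.

\begin{theorem}\label{t3}
For every infinite cardinal $\lambda$ there are torsion-free groups $H_{i,\lambda}$ $(i<2^\lambda)$ of cardinality $\lambda$ with the following properties. If $(i,\lambda)\neq(j,\rho)$, then $H_{i,\lambda}$ and $H_{j,\rho}$ are absolutely non-isomorphic. If $\lambda<\kappa(\omega)$, then $H_{i,\lambda}$ is absolutely indecomposable.
\end{theorem}

Theorems 2 and 3 of \cite{ES} assert more, namely that the groups can be absolutely indecomposable even when $\lambda\geq\kappa(\omega)$. We do not prove that clause, because it fails for every such $\lambda$:

\begin{theorem}\label{t4}
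Every abelian group of cardinality at least $\kappa(\omega)$ has, in some generic extension, an idempotent endomorphism other than $0$ and $1$.
\end{theorem}

So Theorem 3 of \cite{ES}, as stated there, is equivalent to the non-existence of $\kappa(\omega)$, and their Theorem 2 holds only vacuously. Our Theorem \ref{t4} contains their Theorem 4, which provides a non-scalar endomorphism of a torsion-free group of this size.

A gap in the construction of \cite{ES} was reported in \cite{GS}, where Theorem \ref{t4} is recorded as a guess of Shelah. Herden and Shelah \cite{HS} obtained continuum many injective endomorphisms in a generic extension. Asgharzadeh, Golshani and Shelah \cite{AGS} obtained an injective one that is not onto, and they list the existence of arbitrarily large absolutely indecomposable groups as open. (Such groups had also been announced in the preprint \cite{Sh13}, whose argument we have not examined.) We know of no earlier proof of Theorem \ref{t4}.

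The proofs of Theorems \ref{t1} and \ref{t4} depend only on Lemmas \ref{game} and \ref{colours}.

\section{Finite approximations and generic extensions}

Two facts about forcing suffice for the upper bounds: any set can be made countable, and a set in $V$ acquires no new finite sequences.

Let $X,Y$ be non-empty sets and $P$ a set of finite partial functions from $X$ to $Y$. Call a subset of $X\times Y$ \emph{admissible} if all its finite subsets belong to $P$; it is then a partial function. The next lemma is a standard use of the Gale--Stewart argument \cite{GaS}. Compare the games for generic embeddings in \cite{BGS}.

\begin{lemma}\label{game}
Suppose that no generic extension contains an admissible function with domain $X$. Then there is $c:Y^{<\omega}\to X$ such that, for every sequence $y_0,y_1,\dots$ in $Y$, the set
\[
\{(c(y_0,\dots,y_{n-1}),\,y_n):n<\omega\}
\]
is not admissible.
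\end{lemma}

\begin{proof}
In round $n$ of a game, player I chooses $x_n\in X$ and then II chooses $y_n\in Y$. Player II wins if $\{(x_n,y_n):n<\omega\}$ is admissible. A winning strategy for I is a function $c$ as required. If I has none, then II can always reply so that I still has none from the new position. This keeps every finite position admissible. Fix such a rule for II, make $X$ countable, and let I enumerate $X$. The play is an admissible function with domain $X$.
\end{proof}

\section{Partitions and elementary maps}

A set $X\subseteq\kappa$ is \emph{homogeneous} for $F:[\kappa]^{<\omega}\to2$ if $F$ is constant on $[X]^n$ for each $n$. By definition, $\kappa(\omega)$ is the least $\kappa$ for which every such $F$ has an infinite homogeneous set. It is uncountable (see \cite{J}), and all larger cardinals have the same property. As is well known, countably many colourings can be treated at once.

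\begin{lemma}\label{colours}
Let $\kappa\geq\kappa(\omega)$ and $F_k:[\kappa]^{n_k}\to2$ for $k<\omega$. There is $X\subseteq\kappa$ of order type $\omega$ such that each $F_k$ is constant on $[X]^{n_k}$.
\end{lemma}

\begin{proof}
Choose distinct integers $m_k\geq n_k$. Give each set of size $m_k$ the $F_k$-colour of its first $n_k$ elements, and give all other finite sets colour $0$. Take a homogeneous $X$ of order type $\omega$. Every member of $[X]^{n_k}$ is an initial segment of a member of $[X]^{m_k}$.
\end{proof}

For the existence theorems, fix for each infinite cardinal $\lambda$ a colouring $F:[\lambda]^{<\omega}\to2$, with no infinite homogeneous set if $\lambda<\kappa(\omega)$ and arbitrary otherwise. Let $M_\lambda=(\lambda,<,R_1,R_2,\dots)$, where $R_n$ consists of the increasing $n$-tuples of colour $1$. A map between subsets of $\lambda$ is \emph{elementary} if it preserves the truth in $M_\lambda$ of all first-order formulas. The following is the familiar argument with the critical sequence of an embedding, and is in substance due to Silver \cite{Si}.

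\begin{lemma}\label{rigid}
Let $\lambda<\kappa(\omega)$. In any generic extension, if $X\subseteq\lambda$ and $j:X\to X$ is elementary, then $j$ is the identity.
\end{lemma}

\begin{proof}
In $V$, the finite homogeneous sets for $F$ are well-founded under reverse inclusion. A rank function witnessing this still does so in the extension, so $F$ has no infinite homogeneous set there.

Suppose $j$ is not the identity. Let $N$ be the set of elements definable in $M_\lambda$ with parameters from $X$. Least witnesses are definable, so $N\prec M_\lambda$. Applying $j$ to the parameters of definitions extends $j$ to an elementary embedding $N\to N$. Let $\alpha_0$ be the least element of $N$ that it moves, and put $\alpha_{m+1}=j(\alpha_m)$. Since $j$ preserves the well-ordering, $\alpha_0<\alpha_1<\cdots$. We claim that for all $m,n$ and all finite $u\subseteq N\cap\alpha_m$,
\begin{equation}\label{shift}
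F(u\cup\{\alpha_m,\dots,\alpha_{m+n}\})
=F(u\cup\{\alpha_{m+1},\dots,\alpha_{m+n+1}\}).
\end{equation}
For $m=0$ this holds because $j$ fixes $u$ pointwise. The assertion that it holds for all $u$ of a given size is a first-order statement in $N$ about $\alpha_0,\dots,\alpha_{n+1}$. Applying $j^m$ proves the claim.

Any set $\{\alpha_{i_0}<\dots<\alpha_{i_n}\}$ can be reached from $\{\alpha_0,\dots,\alpha_n\}$ by steps of the form (\ref{shift}): shift the whole block until it starts at $\alpha_{i_0}$, then shift its last $n$ elements until they start at $\alpha_{i_1}$, and so on. Thus $\{\alpha_m:m<\omega\}$ is homogeneous, a contradiction.
\end{proof}

\section{Bounds on rigid systems and on indecomposable groups}

This section contains the proofs of Theorems \ref{t1} and \ref{t4}. In the first, the moves of one strategy are fed to another as its opponent's replies. This device comes from the theory of better quasi-orders; see Nash-Williams \cite{NW} and, for the game form, van Engelen, Miller and Steel \cite{EMS}.

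\begin{center}\textbf{Proof of Theorem \ref{t1}}\end{center}

Suppose the conclusion fails. For $\nu<\mu$, let $P$ consist of the finite partial maps $A_\nu\to A_\mu$ that preserve, in both directions, all linear relations with integer coefficients. An admissible function on $A_\nu$ is an injective homomorphism, so Lemma \ref{game} gives $c_{\nu\mu}:A_\mu^{<\omega}\to A_\nu$. For $\nu_0<\dots<\nu_{n+1}<\kappa$ define an element of $A_{\nu_0}$, by recursion on $n$:
\[
a(\nu_0,\dots,\nu_{n+1})=
c_{\nu_0\nu_1}\bigl(a(\nu_1,\nu_2),\,a(\nu_1,\nu_2,\nu_3),\,\dots,\,a(\nu_1,\dots,\nu_{n+1})\bigr).
\]
There are $n$ arguments on the right, so none when $n=0$.

For each tuple of integers $(k_0,\dots,k_n)$, colour $\{\nu_0<\dots<\nu_{n+1}\}$ according to whether
\[
\sum_{i\leq n}k_i\,a(\nu_0,\dots,\nu_{i+1})=0 .
\]
By Lemma \ref{colours}, some set $\{\nu_0<\nu_1<\cdots\}$ is homogeneous for all these colourings. Put
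\[
x_n=a(\nu_0,\dots,\nu_{n+1})\in A_{\nu_0},\qquad
y_n=a(\nu_1,\dots,\nu_{n+2})\in A_{\nu_1}.
\]
By homogeneity, the $x_n$ and the $y_n$ satisfy the same linear relations, so $\{(x_n,y_n):n<\omega\}$ is admissible. By the recursion, $x_n=c_{\nu_0\nu_1}(y_0,\dots,y_{n-1})$. This contradicts the choice of $c_{\nu_0\nu_1}$. \qed

\begin{center}\textbf{Proof of Theorem \ref{t4}}\end{center}

Suppose $A$ is a counterexample. For $u,v\in A$ with $v\notin\{0,u\}$, let $P_{uv}$ consist of the finite partial maps $p$ from $A$ to $A$ that satisfy each of the equations
\[
p(x+y)=p(x)+p(y),\qquad p(p(x))=p(x),\qquad p(u)=v
\]
whenever both its sides are defined. An admissible function on $A$ would be an idempotent endomorphism other than $0$ and $1$. So Lemma \ref{game} gives $c_{uv}:A^{<\omega}\to A$. For the remaining pairs $u,v$ put $c_{uv}=0$.

Regard $A$ as an algebra with the countably many operations $0,+,-$ and
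\[
(u,v,y_0,\dots,y_{n-1})\mapsto c_{uv}(y_0,\dots,y_{n-1})\qquad(n<\omega).
\]
List $\kappa(\omega)$ distinct elements of $A$, and apply Lemma \ref{colours} with one colouring for each equation between terms. We obtain distinct $a_0,a_1,\ldots\in A$ such that any two finite subsequences of the same length satisfy the same equations. In particular, no $a_k$ is $0$. Let $B$ be the subalgebra they generate. We shall construct an idempotent additive map $e:B\to B$ with $e(a_0)=a_1$.

For each $i<\omega$, the assignment
\[
\delta_i(a_k)=\begin{cases}a_k&\text{if }k<i,\\ a_{k+1}&\text{if }k\geq i\end{cases}
\]
preserves all equations, so it extends to an endomorphism $\delta_i$ of the algebra $B$. Checking on the generators, we find that $\delta_j\delta_i=\delta_i\delta_{j-1}$ for $i<j$. Hence the additive maps
\[
\partial_n=\delta_0-\delta_1+\dots+(-1)^n\delta_n
\]
satisfy the classical coboundary identity $\partial_{n+1}\partial_n=0$. Indeed, the terms of the product cancel in the pairs $\delta_j\delta_i$, $\delta_i\delta_{j-1}$ with $0\leq i<j\leq n+1$.

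An element $b\in B$ is generated by finitely many $a_k$, so $\delta_i(b)=b$ for all large $i$. Therefore there is $e(b)\in B$ such that
\[
\partial_{2n}(b)=e(b)\quad\text{and}\quad\partial_{2n+1}(b)=e(b)-b
\qquad\text{for all large }n.
\]
The map $e$ is additive. Taking $n$ large enough for both $b$ and $e(b)$, we get
\[
0=\partial_{2n+1}\partial_{2n}(b)=\partial_{2n+1}(e(b))=e(e(b))-e(b),
\]
so $e$ is idempotent. Also $e(a_0)=a_1$, since $\delta_0(a_0)=a_1$ and every other $\delta_i$ fixes $a_0$.

Finally, $B$ is closed under $c=c_{a_0a_1}$, so we can define $y_n=e(c(y_0,\dots,y_{n-1}))$ by recursion. All the pairs $(c(y_0,\dots,y_{n-1}),y_n)$ lie in the graph of $e$, which is admissible for $P_{a_0a_1}$. This contradicts the choice of $c$. \qed

\section{Existence of rigid systems}

We turn to Theorem \ref{t2}. Marking subspaces by divisibility is a classical technique (cf.\ \cite{C}), and the method of following a homomorphism along a tree is taken from \cite{ES,GS}. The simplification is to label each finite sequence by the formulas it satisfies.

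Let $\lambda$ be any infinite cardinal and let $S\subseteq\lambda$. Let $W$ be the $\mathbb Q$-vector space with basis $\{w_s:s\in\lambda^{<\omega}\}$, graded by the length of $s$, and let $L$ be the subgroup generated by this basis. Define a linear map $\pi:W\to W$ by $\pi(w_{s^\frown\alpha})=w_s$ and $\pi(w_\emptyset)=0$. Consider the subspaces
\begin{align}
U_{n,\varphi}&=\spn\{w_s:s\in\lambda^n,\ M_\lambda\models\varphi[s]\},\label{u1}\\
U_n&=\spn\{w_s+\pi(w_s):s\in\lambda^{n+1}\},\label{u2}\\
U_*&=\spn\{w_{\langle\alpha\rangle}:\alpha\in S\},\label{u3}
\end{align}
where $n<\omega$ and $\varphi(x_0,\dots,x_{n-1})$ is a first-order formula. Each is a proper subspace of $W$, spanned by part of a basis of $L$. Their index set is countably infinite and does not depend on $\lambda$ or $S$. Fix a bijection $i\mapsto p_i$ from it onto the set of primes, and put
\[
H(\lambda,S)=L+\sum_i\mathbb Z[1/p_i]\,(L\cap U_i)\subseteq W .
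\]
This is a torsion-free group of cardinality $\lambda$.

The group $H=H(\lambda,S)$ determines the subspaces:
\begin{equation}\label{div}
U_i=\spn\bigcap_{k<\omega}p_i^kH .
\end{equation}
The inclusion $\subseteq$ is clear. For the other, note that the image of $L$ in $W/U_i$ is free. Relative to a basis of that image, the elements of the image of $H$ have coordinates with denominators prime to $p_i$. So the image of $H$ has no non-zero element divisible by all powers of $p_i$.

Now work in any generic extension. By (\ref{div}), a homomorphism $H(\lambda,S)\to H(\rho,T)$ extends to a linear map $f$ that carries each $U_i$ into the corresponding subspace for $(\rho,T)$. Taking $\varphi$ valid in (\ref{u1}) shows that $f$ preserves degrees. If $x$ has degree $n+1$, then $f(x)+f(\pi x)$ has the form $z+\pi z$ with $z$ of degree $n+1$, by (\ref{u2}). Comparing degrees gives $z=f(x)$ and $f(\pi x)=\pi f(x)$. In degree $0$ both sides vanish, so
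\begin{equation}\label{comm}
f\pi=\pi f .
\end{equation}

\begin{center}\textbf{Proof of Theorem \ref{t2}}\end{center}

Let $\rho=\lambda<\kappa(\omega)$. We show that $f$ is a scalar. Write $s\to t$ if $w_t$ has non-zero coefficient in $f(w_s)$. If $s\to t$, then:
\begin{itemize}
\item[(a)] $s$ and $t$ have the same length and satisfy the same formulas, by (\ref{u1});
\item[(b)] for each $\alpha<\lambda$ there is $\beta<\lambda$ with $s^\frown\alpha\to t^\frown\beta$, because $\pi f(w_{s^\frown\alpha})=f(w_s)$.
\end{itemize}
Suppose $s\to t$, with common length $n>0$. Extend $s$ and $t$ to infinite sequences $\sigma$ and $\tau$ as follows. At step $k=0,1,\dots$, put $\sigma(n+k)=\tau(k)$, and use (b) to choose $\tau(n+k)$ so that $\sigma\res(n+k+1)\to\tau\res(n+k+1)$. By (a), the map $\sigma(k)\mapsto\tau(k)$ is well defined and elementary. It takes the range of $\sigma$ into itself, so it is the identity by Lemma \ref{rigid}. Thus $s=t$.

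It follows that $f(w_s)=q_sw_s$ for some rationals $q_s$. By (\ref{comm}) we have $q_{s^\frown\alpha}=q_s$, so $f$ is multiplication by $q_\emptyset$.

If $S\nsubseteq T$, then (\ref{u3}) forces $f=0$. Taking $S=T$, we see that the endomorphism ring of $H(\lambda,S)$ is a subring of $\mathbb Q$. It contains no $1/p_i$, by (\ref{div}) and $U_i\neq W$, so it is $\mathbb Z$.

In $V$, let $\mathcal S_\lambda$ consist of the subsets of $\lambda$ that contain exactly one of the ordinals $2\alpha$, $2\alpha+1$ for each $\alpha<\lambda$. These $2^\lambda$ sets are unbounded in $\lambda$, and none contains another. The groups $H(\lambda,S)$ with $S\in\mathcal S_\lambda$ prove (i).

For (ii), apply (i) to the cardinal $\kappa+\aleph_0$, keep $\kappa$ of the groups, and replace each by the direct sum of $\lambda$ copies of itself. In any extension, $\Hom(A,A')=0$ implies $\Hom(A^{(\lambda)},{A'}^{(\lambda)})=0$. \qed

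\section{Absolutely non-isomorphic groups}

To prove Theorem \ref{t3}, let $H_{i,\lambda}$ $(i<2^\lambda)$ list the groups $H(\lambda,S)$ with $S\in\mathcal S_\lambda$, now for any infinite $\lambda$. We have just seen that they are absolutely indecomposable when $\lambda<\kappa(\omega)$. It remains to recover $S$ from the group. As in \cite{ES}, we use the ranks of decreasing sequences of ordinals.

Let $D_0$ be the span of the $w_s$ with $s$ strictly decreasing. It is a sum of subspaces of the form (\ref{u1}), given by the same formulas for every $\lambda$. Put $D_{\alpha+1}=\pi(D_\alpha)$, and take intersections at limit ordinals. By induction on $\alpha$, the space $D_\alpha$ is spanned by some of the vectors $w_s$, and for non-empty $s$,
\[
w_s\in D_\alpha\iff s\text{ is strictly decreasing and its last term is at least }\alpha .
\]
(At a successor step, a decreasing sequence can be continued by a term $\geq\alpha$ exactly when its last term is $\geq\alpha+1$.) Thus $U_*\cap D_\alpha$ is spanned by the $w_{\langle\beta\rangle}$ with $\beta\in S$ and $\beta\geq\alpha$. So for every ordinal $\alpha$,
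\[
\alpha\in S\iff U_*\cap D_\alpha\neq U_*\cap D_{\alpha+1}.
\]

Suppose that $S\in\mathcal S_\lambda$, $T\in\mathcal S_\rho$, and that some generic extension contains an isomorphism $H(\lambda,S)\to H(\rho,T)$. By (\ref{div}) and (\ref{comm}), its linear extension maps $U_*$ and every $D_\alpha$ onto their counterparts. Hence $S=T$, and $\lambda=\sup S=\sup T=\rho$. This holds whichever colourings were used to define $M_\lambda$ and $M_\rho$, and it proves Theorem \ref{t3}. \qed

\begin{thebibliography}{99}

\bibitem{AGS} M. Asgharzadeh, M. Golshani and S. Shelah, \emph{Expressive power of infinitary logic and absolute co-Hopfianity}, arXiv:2309.16997.

\bibitem{BGS} J. Bagaria, V. Gitman and R. Schindler, \emph{Generic Vop\v{e}nka's Principle, remarkable cardinals, and the weak Proper Forcing Axiom}, Arch. Math. Logic \textbf{56} (2017), 1--20.

\bibitem{C} A. L. S. Corner, \emph{Endomorphism algebras of large modules with distinguished submodules}, J. Algebra \textbf{11} (1969), 155--185.

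\bibitem{ES} P. C. Eklof and S. Shelah, \emph{Absolutely rigid systems and absolutely indecomposable groups}, in Abelian Groups and Modules (Dublin, 1998), Birkh\"auser (1999), 257--268; arXiv:math/0010264.

\bibitem{EMS} F. van Engelen, A. W. Miller and J. Steel, \emph{Rigid Borel sets and better quasiorder theory}, Contemp. Math. \textbf{65} (1987), 199--222.

\bibitem{GaS} D. Gale and F. M. Stewart, \emph{Infinite games with perfect information}, Ann. of Math. Studies \textbf{28} (1953), 245--266.

\bibitem{GS} R. G\"obel and S. Shelah, \emph{Absolutely indecomposable modules}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1641--1649.

\bibitem{HS} D. Herden and S. Shelah, \emph{An upper cardinal bound on absolute E-rings}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2843--2847.

\bibitem{J} T. Jech, \emph{Set Theory}, Academic Press (1978).

\bibitem{N} M. Nadel, \emph{Scott heights of abelian groups}, J. Symbolic Logic \textbf{59} (1994), 1351--1359.

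\bibitem{NW} C. St. J. A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc. Cambridge Philos. Soc. \textbf{61} (1965), 697--720.

\bibitem{Sh82} S. Shelah, \emph{Better quasi-orders for uncountable cardinals}, Israel J. Math. \textbf{42} (1982), 177--226.

\bibitem{Sh13} S. Shelah, \emph{Indecomposable explicit abelian group}, arXiv:1308.2394.

\bibitem{Si} J. Silver, \emph{A large cardinal in the constructible universe}, Fund. Math. \textbf{69} (1970), 93--100.

\bibitem{W} T. M. Wilson, \emph{Generic Vop\v{e}nka cardinals and models of ZF with few $\aleph_1$-Suslin sets}, arXiv:1807.02208.

\end{thebibliography}
\end{document}
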